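\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ex}{ex}

\title[Maximum degree of multicolor Ramsey graphs]{On the maximum degree of multicolor Ramsey graphs: coloring versus density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write $G\to_q(H_1,\ldots,H_q)$ if no $q$-coloring of the edges of $G$ avoids, for all $i$, a copy of $H_i$ in color $i$. The smallest maximum degree of such a graph $G$ is the degree Ramsey number $d_q(H_1,\ldots,H_q)$, a parameter going back to Burr, Erd\H{o}s, and Lov\'asz. We prove a spectral lower bound on the maximum degree of Ramsey graphs that holds for every tuple of connected graphs. It shows that a Ramsey graph of small maximum degree always has a density property: if $H$ is connected and $G\to_q H$ has maximum degree $\Delta$, then the edges of $G$ can be weighted so that every subgraph with more than a $2\log_2\Delta/(q-1)$ fraction of the weight contains $H$. This fraction depends neither on $H$ nor on the order of $G$, and it is optimal up to a constant factor. As an application, we find bipartite graphs of maximum degree three and arbitrarily large girth with $d_q(H)\geq 2^{q/2}$, although $d_q(H)$ is polynomial in $q$ for each fixed bipartite $H$. Kinnersley, Milans, and West asked whether $d_q(H)$ is bounded in terms of $q$ and $\Delta(H)$. We do not settle this question, but show that any such bound must be exponential in $q$ even for bipartite graphs.
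\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given graphs $H_1,\ldots,H_q$, we call a graph $G$ \emph{$q$-Ramsey} for $(H_1,\ldots,H_q)$, and write $G\to_q(H_1,\ldots,H_q)$, if however its edges are colored with $1,\ldots,q$, there is an index $i$ such that color $i$ contains a copy of $H_i$. When all the $H_i$ equal $H$, we abbreviate this to $G\to_q H$. The least order of such a graph is the Ramsey number $r_q(H_1,\ldots,H_q)$.

Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} proposed to study the degrees of Ramsey graphs in addition to their order. One branch of this program concerns the smallest minimum degree of a minimal Ramsey graph. For cliques this is far smaller than the Ramsey number~\cite{AMSV,BEL,FGLPS}. Bishnoi, Boyadzhiyska, Clemens, Gupta, Lesgourgues, and Liebenau~\cite{BBCGLL} studied it for asymmetric tuples of cliques, cycles, and trees, and found that it does not depend on the length of the cycles or the order of the trees. The other branch, which is our subject, concerns the maximum degree. The \emph{degree Ramsey number} is
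\[
d_q(H_1,\ldots,H_q)=\min\{\Delta(G): G\to_q(H_1,\ldots,H_q)\},
\]
and we write $d_q(H)$ in the symmetric case. For cliques, $d_q(K_t)=r_q(K_t)-1$~\cite{BEL}. For sparse graphs one again hopes for bounds that do not depend on the order of $H$. Kinnersley, Milans, and West~\cite{KMW} asked whether $d_q(H)$ is bounded by a function of $q$ and $\Delta(H)$ alone; see also the survey of Conlon, Fox, and Sudakov~\cite{CFS}. Such bounds are known for trees~\cite{KMW}, for cycles~\cite{JMW}, and for blow-ups of trees~\cite{HMR,JMW}.

The known dependence on $q$ follows a simple pattern. If $H$ is not bipartite, then $d_q(H)\geq 2^q$, because a graph of chromatic number at most $2^q$ is a union of $q$ bipartite graphs. If $H$ is bipartite, then the most popular color is enough, and a theorem of Fox and Sudakov~\cite{FS} gives
\begin{equation}\label{eq:FS}
d_q(H)<r_q(H)\leq 32\,\Delta(H)\,q^{\Delta(H)}\,v(H).
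\end{equation}
For trees and even cycles, there are polynomial bounds in which $v(H)$ does not appear~\cite{JMW,KMW}, and for some short even cycles the order of magnitude is known~\cite{KP,Tait}. To the best of our knowledge, no superpolynomial lower bound was known for any family of bipartite graphs of bounded degree.

It is natural to ask how much can be gained by looking beyond the most popular color. To make this precise, let $\pi(G,H)$ be the largest number $\pi$ such that, for every assignment of non-negative weights to the edges of $G$, some $H$-free subgraph of $G$ has at least a $\pi$ fraction of the total weight. We call $\pi(G,H)$ the \emph{Tur\'an density of $H$ in $G$}. If $\pi(G,H)<1/q$, then clearly $G\to_q H$. Whether a converse holds is a question of the kind raised by Erd\H{o}s, Ne\v{s}et\v{r}il, and R\"odl~\cite{ENR} in connection with a problem of Pisier, and in general it does not; see also~\cite{NRS}. The greedy covering argument of Lov\'asz~\cite{Lovasz} and Stein~\cite{Stein} shows only that $G\to_qH$ implies $\pi(G,H)\leq \ln e(G)/q$. This says nothing about $\Delta(G)$, and it is vacuous once $H$ is large.

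Our main result replaces the number of edges by the maximum degree, and even by the spectral radius. We denote by $\lambda(G)$ the largest adjacency eigenvalue of $G$. All target graphs in this paper have at least one edge.

\begin{theorem}\label{thm:main}
Let $q\geq2$ and let $H_1,\ldots,H_q$ be connected graphs. If $G\to_q(H_1,\ldots,H_q)$, then
\[
\Delta(G)\geq\lambda(G)\geq\lambda(H_q)\prod_{i=1}^{q-1}\sqrt{1+\pi(G,H_i)}.
\]
\end{theorem}

In the symmetric case this gives the following converse, in both a weighted and an unweighted form.

\begin{cor}\label{cor:density}
Let $q\geq2$, let $H$ be connected, and let $G\to_qH$ have maximum degree $\Delta\geq2$.
\begin{enumerate}[label=(\roman*)]
\item We have $\pi(G,H)\leq 2\log_2\Delta/(q-1)$.\label{cor:weighted}
\item There is a subgraph $G'\subseteq G$ with at least one edge such that every subgraph of $G'$ with more than $\frac{32(\log_2\Delta)^2}{q-1}\,e(G')$ edges contains $H$.\label{cor:unweighted}
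\end{enumerate}
\end{cor}

Thus, for any family of connected graphs, a polynomial bound on the degree Ramsey numbers can always be witnessed by the most popular color, at the cost of a polylogarithmic factor. Conversely, whenever the density version of the problem fails, the degree Ramsey number is exponential. R\"odl and Szemer\'edi~\cite{RS} discovered, in their work on size-Ramsey numbers, that it fails for graphs with many different small subgraphs (see also Tikhomirov~\cite{Tik}). Combining their idea with Theorem~\ref{thm:main}, we obtain the following criterion.

\begin{theorem}\label{thm:criterion}
Let $q\geq2$ and let $H$ be a connected graph. If, for some $m\geq1$, the graph $H$ has at least $2^{q(m+1)}$ pairwise non-isomorphic connected subgraphs with $m$ edges, then $d_q(H)\geq2^{q/2}$.
\end{theorem}

\begin{cor}\label{cor:subcubic}
For all $q\geq2$ and $g\geq3$, there is a bipartite graph $H$ with maximum degree three and girth at least $g$ such that $d_q(H)\geq2^{q/2}$.
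\end{cor}

Each of these graphs satisfies $d_s(H)=O_H(s^3)$ as $s\to\infty$, by~\eqref{eq:FS}. Nevertheless, a bound that is uniform over subcubic bipartite graphs must be exponential, just as for odd cycles. We stress that this falls short of answering the question of Kinnersley, Milans, and West, since for fixed $q$ our lower bounds are constants.

Next, we turn to set-colorings, in which each edge receives several of the $q$ colors (see~\cite{CFHMSV}). If every edge of $G$ lies in at least $s$ of $q$ given $H$-free subgraphs, then $s\leq\pi(G,H)q$ by averaging. We show that this is asymptotically attained as soon as $q$ is large compared to $\log\Delta$.

\begin{theorem}\label{thm:set}
Let $q\geq1$, let $H$ be connected, and let $G$ have maximum degree $\Delta\geq2$. Then $G$ has $H$-free subgraphs $F_1,\ldots,F_q$ such that every edge of $G$ lies in at least $\pi(G,H)\,q-4\sqrt{q\ln\Delta}$ of them.
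\end{theorem}

Finally, Corollary~\ref{cor:density}~\ref{cor:weighted} is optimal up to a constant factor, and some dependence on $\Delta$ is needed even when $H$ is a path and $\pi(G,H)$ is close to one.

\begin{prop}\label{prop:sharp}
Let $q\geq2$.
\begin{enumerate}[label=(\roman*)]
\item There are an odd cycle $H$ and a graph $G\to_qH$ with $\pi(G,H)\geq1/2$ and $\Delta(G)\leq 2^{Cq}$, where $C$ is an absolute constant.\label{sharp:cycle}
\item For every $\eps>0$, there are a path $H$ and a graph $G\to_qH$ with $\pi(G,H)\geq1-\eps$ and $\Delta(G)<3^{q^2}$.\label{sharp:path}
\end{enumerate}
\end{prop}

\paragraph{\textbf{Organization of the paper.}}
Section~\ref{sec:prelim} sets up the notation and states our main technical result, Theorem~\ref{thm:step}. From it we derive Theorems~\ref{thm:main} and~\ref{thm:set} and Corollary~\ref{cor:density} in Section~\ref{sec:general}. Section~\ref{sec:examples} treats bipartite target graphs and proves Proposition~\ref{prop:sharp}. We prove Theorem~\ref{thm:step} in Section~\ref{sec:step} and close with some open problems.

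\section{Preliminaries}\label{sec:prelim}

All graphs are finite. We identify a subgraph with its edge set when convenient, and $G-F$ is the graph on $V(G)$ with edge set $E(G)\setminus F$. A \emph{weighting} of $G$ is a function $\omega:E(G)\to[0,\infty)$, and we write $\omega(F)=\sum_{e\in F}\omega(e)$. The indicator function of an edge set $F$ is $1_F$. We denote by $\ex(G,H)$ the largest number of edges in an $H$-free subgraph of $G$.

\subsection{Spectral radius}
For a weighting $\omega$ of $G$, let $\lambda(\omega)$ be the largest eigenvalue of the symmetric matrix with entry $\omega(uv)$ for $uv\in E(G)$ and $0$ elsewhere. Thus $\lambda(G)=\lambda(1_{E(G)})$. As the matrix is non-negative,
\begin{equation}\label{eq:rayleigh}
\lambda(\omega)=\max\Bigl\{2\sum_{uv\in E(G)}\omega(uv)g(u)g(v)\;:\;g\geq0,\ \sum_{v\in V(G)}g(v)^2=1\Bigr\}.
\end{equation}
In particular, $\lambda(\omega)\geq\omega(e)$ for every edge $e$, and $\lambda(G')\leq\lambda(G)\leq\Delta(G)$ for every $G'\subseteq G$. We also need the following standard fact.

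\begin{lemma}\label{lem:perron}
For every weighting $\omega$ of $G$, there is a function $f:V(G)\to(0,\infty)$ such that $\sum_{v\in N(u)}\omega(uv)f(v)\leq\lambda(\omega)f(u)$ for all $u\in V(G)$.
\end{lemma}

\begin{proof}
Consider the components of the graph formed by the edges of positive weight. On each component with an edge, let $f$ be its Perron eigenvector, which is positive and has eigenvalue at most $\lambda(\omega)$. Set $f=1$ on the remaining vertices.
\end{proof}

\subsection{Additive families}
The connectivity of the target graphs enters our proofs only through the following notion.

\begin{definition}
A non-empty family $\cP$ of subsets of $E(G)$ is \emph{additive} if
\begin{enumerate}[label=(A\arabic*)]
\item every subset of a member of $\cP$ belongs to $\cP$, and\label{A1}
\item $F\cup F'\in\cP$ whenever $F,F'\in\cP$ and no edge of $F$ shares a vertex with an edge of $F'$.\label{A2}
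\end{enumerate}
For $\pi\in[0,1]$, we say that $\cP$ is \emph{$\pi$-dense} if for every weighting $w$ of $G$ there is an $F\in\cP$ with $w(F)\geq\pi\, w(E(G))$.
\end{definition}

If $H$ is connected, then the $H$-free edge sets of $G$ form an additive family, and this family is $\pi(G,H)$-dense.

The greedy covering argument removes one large member of $\cP$ at a time and keeps track of the number of remaining edges. Our main technical result says that the member can be chosen so that the spectral radius drops as well. Progress is then made in all parts of the graph at once, however small they are.

\begin{theorem}\label{thm:step}
Let $\cP$ be a $\pi$-dense additive family in a graph $G$, and let $\omega$ be a weighting of $G$. Then there is an $F\in\cP$ such that
\begin{enumerate}[label=(\roman*)]
\item $\lambda\bigl(\omega\cdot(1-1_F)\bigr)\leq\lambda(\omega)/\sqrt{1+\pi}$, and\label{step:hard}
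\item $\lambda\bigl(\omega\cdot(1-\kappa1_F)\bigr)\leq\lambda(\omega)\sqrt{(1-\kappa\pi)^2+4\kappa^2}$ for all $\kappa\in[0,1]$.\label{step:soft}
\end{enumerate}
\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:set}}\label{sec:general}

Throughout this section we take Theorem~\ref{thm:step} for granted.

\subsection{Colorings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0=G$. For $i=1,\ldots,q-1$, apply Theorem~\ref{thm:step}~\ref{step:hard} to the family of $H_i$-free edge sets of $G$ and the weighting $1_{E(G_{i-1})}$. We obtain an $H_i$-free set $F_i$ such that $G_i=G_{i-1}-F_i$ satisfies
\[
\lambda(G_i)\leq\frac{\lambda(G_{i-1})}{\sqrt{1+\pi(G,H_i)}}.
\]
Give color $i$ to the edges of $F_i\cap E(G_{i-1})$ for $i<q$, and color $q$ to the edges of $G_{q-1}$. No color $i<q$ contains $H_i$. Since $G$ is $q$-Ramsey for the tuple, $G_{q-1}$ contains $H_q$. Hence $\lambda(G_{q-1})\geq\lambda(H_q)$, and the theorem follows.
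\end{proof}

To pass from weightings to subgraphs we use the next lemma.

\begin{lemma}\label{lem:unweighted}
Let $H$ be connected and let $G$ have maximum degree $\Delta\geq2$. Suppose that $\ex(G',H)\geq\alpha\, e(G')$ for all $G'\subseteq G$. Then $\pi(G,H)\geq\alpha/(16\log_2\Delta)$.
\end{lemma}

\begin{proof}
Let $w$ be a weighting of $G$ with total weight $W$, and set $t=\lceil\log_2\Delta\rceil+2\leq4\log_2\Delta$. For $i\in\mathbb{Z}$, let $E_i=\{e:2^i\leq w(e)<2^{i+1}\}$, and define $w'(e)=2^i$ for $e\in E_i$. There is a residue class $I$ modulo $t$ such that $\sum_{i\in I}w'(E_i)\geq W/(2t)$. For each $i\in I$ choose an $H$-free set $T_i\subseteq E_i$ with $|T_i|\geq\alpha|E_i|$. Their union $T$ satisfies $w'(T)\geq\alpha W/(2t)$.

Obtain $F$ from $T$ by deleting every edge that shares a vertex with an edge of $T$ of larger $w'$-weight. An edge of weight $2^i$ is responsible for deleting weight at most $2\Delta\cdot2^{i-t}\leq2^{i-1}$. Therefore $w(F)\geq w'(T)/2\geq\alpha W/(4t)$. Edges of $F$ that share a vertex lie in the same set $T_i$, so each component of $F$ is contained in some $T_i$. As $H$ is connected, $F$ is $H$-free.
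\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Write $\pi=\pi(G,H)$. Since $\lambda(H)\geq1$, Theorem~\ref{thm:main} gives $(1+\pi)^{(q-1)/2}\leq\Delta$. Part~\ref{cor:weighted} follows because $\log_2(1+\pi)\geq\pi$ for $\pi\in[0,1]$. For part~\ref{cor:unweighted}, let $G'$ minimize $\alpha=\ex(G',H)/e(G')$ among the subgraphs of $G$ with at least one edge. By Lemma~\ref{lem:unweighted} and part~\ref{cor:weighted}, we have $\alpha\leq16\pi\log_2\Delta\leq32(\log_2\Delta)^2/(q-1)$.
\end{proof}

\subsection{Set-colorings}
Here we use the multiplicative weights method (see~\cite{AHK}), with the spectral radius in place of the total weight as the potential.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Write $\pi=\pi(G,H)$. If $q<\ln\Delta$, the claimed bound is negative, so assume that $q\geq\ln\Delta$. Set $\kappa=\frac12\sqrt{\ln\Delta/q}$, so that $0<\kappa\leq1/2$. Let $\omega_0=1_{E(G)}$. For $i\in[q]$, let $F_i$ be the $H$-free set that Theorem~\ref{thm:step} provides for $\omega_{i-1}$, and put $\omega_i=\omega_{i-1}\cdot(1-\kappa1_{F_i})$. Since $(1-\kappa\pi)^2+4\kappa^2\leq\exp(-2\kappa\pi+5\kappa^2)$, Theorem~\ref{thm:step}~\ref{step:soft} yields
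\[
\lambda(\omega_q)\leq\Delta\exp\bigl(-q\kappa\pi+\tfrac52q\kappa^2\bigr).
\]
Suppose that an edge $e$ lies in exactly $s$ of the sets $F_i$. Using $1-\kappa\geq\exp(-\kappa-\kappa^2)$ and $s\leq q$, we get
\[
\lambda(\omega_q)\geq\omega_q(e)=(1-\kappa)^s\geq\exp(-s\kappa-q\kappa^2).
\]
Comparing the two bounds gives
\[
s\geq\pi q-\tfrac72q\kappa-\frac{\ln\Delta}{\kappa}\geq\pi q-4\sqrt{q\ln\Delta}.\qedhere
\]
\end{proof}

\section{Bipartite graphs and sharpness}\label{sec:examples}

\subsection{Proof of Theorem~\ref{thm:criterion}}
We begin with the counting argument that goes back to R\"odl and Szemer\'edi~\cite{RS}.

\begin{lemma}\label{lem:types}
Suppose that $H$ has $N\geq1$ pairwise non-isomorphic connected subgraphs with $m\geq1$ edges. Then $\pi(G,H)\geq1-\Delta(G)^{2m}/N$ for every graph $G$ with at least one edge.
\end{lemma}

\begin{proof}
Let $J_1,\ldots,J_N$ be these subgraphs, and let $D_i$ be the set of edges of $G$ that lie in a copy of $J_i$. Then $G-D_i$ contains no copy of $J_i$, and so it is $H$-free.

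Fix an edge $uv$ of $G$. Any connected subgraph with $m$ edges that contains $uv$ is traced out by a walk of length $2m$ starting at $u$, namely an Euler tour of the multigraph obtained by doubling its edges. There are at most $\Delta(G)^{2m}$ such walks, so $uv$ lies in at most $\Delta(G)^{2m}$ of the sets $D_i$. By averaging, for every weighting $w$ there is an $i$ with $w(D_i)\leq w(E(G))\Delta(G)^{2m}/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $G\to_qH$ and $\Delta(G)<2^{q/2}$. Lemma~\ref{lem:types} with $N=2^{q(m+1)}$ gives $\pi(G,H)\geq1-2^{-q}$. The graph $H$ has two non-isomorphic connected subgraphs with the same number of edges, so it is not a path. It therefore contains a cycle or $K_{1,3}$, and $\lambda(H)\geq\sqrt3$. Now Theorem~\ref{thm:main} implies
\[
\Delta(G)\geq\sqrt3\,(2-2^{-q})^{(q-1)/2}=\sqrt{3/2}\cdot2^{q/2}\,(1-2^{-q-1})^{(q-1)/2}.
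\]
The last factor is at least $1-(q-1)2^{-q-1}\geq7/8$. As $\frac78\sqrt{3/2}>1$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subcubic}]
Fix an even integer $\ell\geq g$, and let $k$ be large in terms of $q$ and $\ell$. For a permutation $\sigma$ of $[k]$, take a path $x_0x_1\ldots x_{2k}$ and add the $k$ edges $x_ix_{k+\sigma(i)}$, allowing a double edge. Let $J_\sigma$ be the graph obtained by replacing each of these $3k$ edges with a path of length $\ell$. Then $J_\sigma$ is connected and bipartite, it has maximum degree three and girth at least $g$, and $x_0$ has degree one. Its number of edges is $m=3k\ell$.

We claim that each isomorphism class contains at most $6^m$ of the graphs $J_\sigma$. Indeed, consider an isomorphism from $J_\sigma$ to a fixed graph $J$. The image of the subdivided path from $x_0$ to $x_{2k}$ determines the images of all the $x_i$. The remaining edges of $J$ form $k$ disjoint paths, and their endpoints determine $\sigma$. There are at most $(m+1)3^m\leq6^m$ directed paths of length $2k\ell$ in $J$, which proves the claim. Hence there are at least $k!/6^{3k\ell}$ isomorphism classes, and for large $k$ this exceeds $2^{q(3k\ell+1)}$.

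Let $H$ be the disjoint union of all the $J_\sigma$ together with a path whose vertices are the copies of $x_0$. The new edges are bridges, so $H$ is a connected bipartite graph of girth at least $g$, and its maximum degree is three. Theorem~\ref{thm:criterion} now applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
We use two known results. The first is the bound of Brada\v{c}, Dragani\'c, and Sudakov on the size-Ramsey numbers of odd cycles, and the second is Lebesgue's covering theorem.

\begin{lemma}[\cite{BDS}]\label{lem:BDS}
There is a constant $C_0$ such that, for every $q\geq2$ and all sufficiently large odd $n$, some graph with at most $2^{C_0q}n$ edges is $q$-Ramsey for $C_n$.
\end{lemma}

\begin{lemma}[see~\cite{HW}]\label{lem:lebesgue}
If finitely many closed sets cover an $n$-dimensional cube and no point lies in more than $n$ of them, then one of the sets meets two opposite facets.
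\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\ref{sharp:cycle} Let $K=2^{C_0(q+1)}$, let $n$ be large and odd, and take $G_0\to_{q+1}C_n$ with at most $Kn$ edges. The set $X$ of vertices of degree greater than $6K$ has size less than $n/3$, so the edges meeting $X$ contain no copy of $C_n$. Reserving one color for these edges, we see that the graph $G$ obtained by deleting $X$ is $q$-Ramsey for $C_n$. We have $\Delta(G)\leq6K$. Also $\pi(G,C_n)\geq1/2$, because a uniformly random cut contains half of any given weight in expectation.

\ref{sharp:path} Set $n=q^2$, $b=\lceil n/\eps\rceil$, and $N=b^n$, and let $H$ be the path on $N+1$ vertices. Let $G$ be the graph on $\{0,\ldots,N\}^n$ in which distinct vertices are adjacent if they differ by at most one in every coordinate. Then $\Delta(G)<3^n$. Tile $\mathbb{Z}^n$ by a uniformly shifted grid of cubes with $b^n$ points each, and keep the edges of $G$ that lie within a cube. The resulting graph is $H$-free, and each edge is lost with probability at most $n/b\leq\eps$. Thus $\pi(G,H)\geq1-\eps$.

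Now fix a $q$-coloring of $G$. For each color, the components of that color (including single vertices) partition $V(G)$. Let $\mathcal K$ be the list of all these components, over all $q$ colors. For $\theta\in[0,N]^n$, let $\mu_\theta$ be the distribution of the random vertex obtained by rounding each $\theta_j$ independently to $\lfloor\theta_j\rfloor$ or $\lceil\theta_j\rceil$, with mean $\theta_j$. This distribution depends continuously on $\theta$ and is supported on a clique. Two independent samples from it therefore always lie in a common member of $\mathcal K$. Hence
\[
\sum_{K\in\mathcal K}\mu_\theta(K)^2\geq1,\qquad\text{while}\qquad\sum_{K\in\mathcal K}\mu_\theta(K)=q.
\]
It follows that the number of $K\in\mathcal K$ with $\mu_\theta(K)\geq1/q$ is at least one and at most $q^2=n$. So Lemma~\ref{lem:lebesgue} applies to the closed sets $\{\theta:\mu_\theta(K)\geq1/q\}$, and one of them meets two opposite facets of $[0,N]^n$. The corresponding component $K$ has vertices on both of these facets, and so it contains a monochromatic path on $N+1$ vertices.
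\end{proof}

\section{Proof of Theorem~\ref{thm:step}}\label{sec:step}

We choose $F$ to be a member of $\cP$ of maximum weight, for a weighting derived from the Perron vector. Additivity lets us replace $F$ inside any vertex set by a fresh member of $\cP$, and so $F$ is large near every vertex set. This exchange is reminiscent of the expansion moves of Boykov, Veksler, and Zabih~\cite{BVZ}. We then pass from sets to functions by integrating over level sets, as in the proof of Cheeger's inequality for graphs (see~\cite{AM}).

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Write $V=V(G)$, $E=E(G)$, and $\lambda=\lambda(\omega)$. Let $f$ be as in Lemma~\ref{lem:perron}, and define a weighting $w$ by $w(uv)=\omega(uv)f(u)f(v)$. Then
\begin{equation}\label{eq:degree}
\sum_{v\in N(u)}w(uv)\leq\lambda f(u)^2\qquad\text{for all }u\in V.
\end{equation}
Choose $F\in\cP$ with $w(F)$ as large as possible.

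\begin{clm}\label{clm:exchange}
Let $U\subseteq V$. Let $F_U$ be the set of edges of $F$ with at least one endpoint in $U$, and let $E_U$ be the set of edges of $G$ with both endpoints in $U$. Then $w(F_U)\geq\pi\,w(E_U)$.
\end{clm}

\begin{proof}
Apply the $\pi$-density of $\cP$ to the weighting $w\cdot1_{E_U}$. Using~\ref{A1}, we obtain a set $F'\in\cP$ with $F'\subseteq E_U$ and $w(F')\geq\pi\,w(E_U)$. The set $F\setminus F_U$ also belongs to $\cP$, and none of its edges meets $U$. So $(F\setminus F_U)\cup F'\in\cP$ by~\ref{A2}, and the maximality of $F$ gives $w(F')\leq w(F_U)$.
\end{proof}

Now let $g:V\to[0,\infty)$ satisfy $\sum_vg(v)^2=1$, and put $h=g/f$. For an edge $e=uv$, write
\[
a_e=\min\{h(u),h(v)\}\qquad\text{and}\qquad b_e=\max\{h(u),h(v)\},
\]
so that $\omega(e)g(u)g(v)=w(e)a_eb_e$. Multiplying~\eqref{eq:degree} by $h(u)^2$ and summing over $u$, we get
\begin{equation}\label{eq:total}
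\sum_{e\in E}w(e)\,(a_e^2+b_e^2)\leq\lambda.
\end{equation}
For $x\geq0$, let $U_x=\{v:h(v)^2>x\}$. An edge $e$ meets $U_x$ exactly when $x<b_e^2$, and it lies inside $U_x$ exactly when $x<a_e^2$. Applying Claim~\ref{clm:exchange} to $U_x$ and integrating over $x$ therefore gives
\begin{equation}\label{eq:coarea}
\sum_{e\in F}w(e)\,b_e^2\geq\pi\sum_{e\in E}w(e)\,a_e^2.
\end{equation}

We first prove~\ref{step:hard}. By~\eqref{eq:total}, \eqref{eq:coarea}, and the inequality of arithmetic and geometric means,
\begin{align*}
\lambda&\geq\sum_{e\in E\setminus F}w(e)\,(a_e^2+b_e^2)+\sum_{e\in F}w(e)\,b_e^2\\
&\geq\sum_{e\in E\setminus F}w(e)\bigl((1+\pi)a_e^2+b_e^2\bigr)\\
&\geq\sqrt{1+\pi}\cdot2\sum_{uv\in E\setminus F}\omega(uv)g(u)g(v).
\end{align*}
Since $F$ was chosen before $g$, part~\ref{step:hard} follows from~\eqref{eq:rayleigh}.

For~\ref{step:soft}, we use $a_eb_e=b_e^2-b_e(b_e-a_e)$, then~\eqref{eq:coarea}, and then $a_e^2=a_eb_e-a_e(b_e-a_e)$ together with $\pi\leq1$. This gives
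\begin{align*}
\sum_{e\in F}w(e)\,a_eb_e&\geq\pi\sum_{e\in E}w(e)\,a_e^2-\sum_{e\in E}w(e)\,b_e(b_e-a_e)\\
&\geq\pi\sum_{e\in E}w(e)\,a_eb_e-\sum_{e\in E}w(e)\,(b_e^2-a_e^2).
\end{align*}
Consequently, for $\omega'=\omega\cdot(1-\kappa1_F)$ we have
\[
2\sum_{uv\in E}\omega'(uv)g(u)g(v)\leq\sum_{e\in E}w(e)\bigl((1-\kappa\pi)\cdot2a_eb_e+2\kappa\,(b_e^2-a_e^2)\bigr).
\]
As $(2a_eb_e)^2+(b_e^2-a_e^2)^2=(a_e^2+b_e^2)^2$, the Cauchy--Schwarz inequality bounds each bracket on the right by $\sqrt{(1-\kappa\pi)^2+4\kappa^2}\,(a_e^2+b_e^2)$. Part~\ref{step:soft} now follows from~\eqref{eq:total} and~\eqref{eq:rayleigh}.
\end{proof}

\section{Concluding remarks}

We have shown that, for connected target graphs, the coloring and density versions of the degree Ramsey problem differ by at most a logarithmic factor in the number of colors. The central question about degree Ramsey numbers remains open, already in the following case.

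\begin{problem}[Kinnersley, Milans, and West~\cite{KMW}]
Is $d_2(H)$ bounded over all graphs $H$ of maximum degree three?
\end{problem}

By Lemma~\ref{lem:types}, for every $D$ and $\eps>0$ there is a subcubic graph $H$ with $\pi(G,H)\geq1-\eps$ for all graphs $G$ of maximum degree at most $D$. However, Proposition~\ref{prop:sharp}~\ref{sharp:path} shows that a Tur\'an density close to one does not by itself give an $H$-free coloring with a bounded number of colors. A negative answer would therefore need further information about $H$.

In this high-density range we do not know the correct order of the bound. Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}~\ref{sharp:path} leave the following gap.

\begin{problem}
Among all pairs $(G,H)$ with $H$ connected, $G\to_qH$, and $\pi(G,H)\geq0.99$, the smallest value of $\log\Delta(G)$ is $\Omega(q)$ and $O(q^2)$. Determine its order of magnitude.
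\end{problem}

It would also be interesting to have a version of Theorem~\ref{thm:step} for vertex-colorings. Our proof does not adapt directly, since an exchange inside a set $U$ then disturbs all the neighbors of $U$ rather than just the edges leaving it. The simplest instance compares the chromatic number $\chi$ with the fractional chromatic number $\chi_f$.

\begin{problem}
Is there a constant $C$ such that $\chi(G)\leq C\chi_f(G)(\log_2\Delta(G))^{C}$ for every graph $G$ with $\Delta(G)\geq2$?
\end{problem}

\end{document}
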